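\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\title{\bf The Higgs vacuum is unstable during slow reheating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The Standard Model vacuum is thought to survive high-scale inflation if the Higgs--curvature coupling satisfies $\xi\gtrsim0.04$ at high energies. Here we show that much of this range fails if the inflaton decays slowly. We derive a closed-form upper bound on the exponent for vacuum decay during the inflaton oscillations, valid for all $0<\xi<1/6$. It includes spatial gradients, the running quartic coupling and the thermal mass. For a quartic potential we also derive a lower bound with the same scaling. For an inflationary rate of $10^{13}$ GeV, a potential barrier below $2\times10^{11}$ GeV and a reheating temperature below $10^{8}$ GeV, avoiding decay in our past light cone requires $\xi\gtrsim0.10$. This rises to $0.12$ for a rate of $4\times10^{13}$ GeV. We also obtain the Hawking--Moss exponent for power-law inflation to all orders in the slow-roll parameter, which strengthens the bound in that case for any reheating history.
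\end{abstract}

\baselineskip=16pt

\section{Introduction}

The measured masses of the Higgs boson and the top quark determine the Standard Model Higgs potential up to very large field values. For the central values of these masses the potential has a maximum at $h_{\rm cr}\sim10^{11}$ GeV and is negative beyond it \cite{Buttazzo}, although absolute stability is not yet firmly excluded \cite{Hiller}. The electroweak vacuum is long-lived today, but it must also have survived the early universe.

Kobakhidze and Spencer-Smith \cite{KS} argued that it would have decayed during inflation at the rate $H_I\approx10^{14}$ GeV suggested by BICEP2, so that new physics is required. That signal has since been attributed to dust \cite{BKP}, and the present limit is $H_I\lesssim4.7\times10^{13}$ GeV \cite{BK}. It has also become clear that the coupling $\frac12\xi Rh^2$ to curvature can protect the vacuum even when $H_I\gg h_{\rm cr}$ \cite{Herranen,Higgstory,Joti}. In our convention the conformal value is $\xi=1/6$. The accepted window extends from $\xi\approx0.04$ at high energies \cite{Mantziris} up to values of order one to ten, where resonant particle production sets in \cite{after}.

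The barrier produced by $\xi$ shrinks as the expansion slows down. Espinosa et al.\ \cite{Higgstory} followed a homogeneous Higgs field through reheating and showed that its fate depends on $\xi$ and on the reheating temperature (see also \cite{Kohri}). This is the closest work to ours, and the physical mechanism is theirs. They also gave a condition under which no patch lies beyond $h_{\rm cr}$ at the end of inflation, recently revisited in \cite{Peaks}. Violating that condition does not establish decay, however. After inflation, fluctuations re-enter the horizon and disperse. We will see that ignoring this underestimates the decay exponent by a parametrically large factor.

Below we treat the inhomogeneous problem analytically. We construct a fluctuation that runs away despite gradients and the thermal mass, and we compute its probability. We then show that, for slow reheating, the lower bound on $\xi$ rises by a factor of two to three. We take $h_{\rm cr}$ as an input and do not revisit the stability bound on the top quark mass.

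\section{Higgs vacuum decay analysis}

Previous lower bounds on $\xi$ rest on the Hawking--Moss instanton \cite{HM}. For $V=-\lambda h^4/4$, with $\lambda>0$ and $0<\xi<1/6$, the decay probability per Hubble volume in de Sitter space is $e^{-B_{\rm HM}}$, where \cite{Joti}
\begin{equation}
B_{\rm HM}=\frac{96\pi^2\xi^2}{\lambda}~.
\label{HM}
\end{equation}
Ref.~\cite{Mantziris} evaluated the Hawking--Moss rate at the instantaneous curvature, with three-loop running, and integrated it over the inflationary part of our past light cone. The result is
\begin{equation}
\xi_{\rm EW}\gtrsim0.06~,\qquad\text{that is,}\qquad \xi\gtrsim0.04~.
\label{old}
\end{equation}
Here $\xi_{\rm EW}$ is the coupling at the electroweak scale and $\xi$ is the high-energy value, with $\frac16-\xi\approx1.2\,(\frac16-\xi_{\rm EW})$. In $R+R^2$ gravity, additional Higgs--scalaron interactions give $\xi_{\rm EW}\gtrsim0.1$ \cite{Mantziris2}. We work in Einstein gravity, with no direct Higgs--inflaton coupling.

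To go beyond de Sitter space, write $ds^2=a^2(-d\eta^2+d{\bf x}^2)$ and $\chi=ah$. The field equation is
\begin{equation}
\chi''-\nabla^2\chi-(1-6\xi)\frac{a''}{a}\,\chi=-a^3\,\frac{\partial V}{\partial h}~.
\label{eom}
\end{equation}
For the quartic potential the right-hand side is $\lambda\chi^3$, so the background enters only through $(1-6\xi)a''/a$. If $\epsilon=-\dot H/H^2<1$ is constant, then $a''/a=(2-\epsilon)/[(1-\epsilon)\eta]^2$. The action for $\chi$ and its vacuum state at $\eta\to-\infty$ are then those of de Sitter space with a different coupling $\xi_\epsilon$. Hence, for $\xi_\epsilon>0$, the exponent in power-law inflation is
\begin{equation}
B_{\rm HM}(\epsilon)=\frac{96\pi^2\xi_\epsilon^2}{\lambda}~,\qquad
1-6\xi_\epsilon=(1-6\xi)\,\frac{1-\epsilon/2}{(1-\epsilon)^2}~.
\label{power}
\end{equation}
This is smaller than (\ref{HM}) for every $\epsilon>0$. For example, at $\epsilon=0.1$ the condition $\xi_\epsilon>0.04$ means $\xi>0.059$. The importance of a time-dependent $H$ was noted in the stochastic study \cite{Fumagalli}. The effect becomes much larger after inflation.

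\paragraph{The new bound.} For $0<\xi<1/6$ define
\begin{equation}
\nu=\sqrt{\tfrac94-12\xi}~,\qquad \Delta=\tfrac32-\nu\in(0,1)~,\qquad 12\xi=\Delta(3-\Delta)~.
\end{equation}
We consider a history with three stages. First, the relevant modes leave the horizon at a nearly constant rate $H_I$. Second, they remain outside it during an arbitrary transition with $\dot H\le0$, which ends at $H=H_m$. Third, the inflaton oscillates about a quadratic minimum, so that on average $a\propto\eta^2$.

Choose a rate $H_*\ll H_m$ and a constant $\lambda_*>0$ such that the third stage lasts until $H=H_*/8$ and, during it, the effective potential satisfies
\begin{equation}
-\frac{\partial V}{\partial h}\ \ge\ \lambda_*h^3-H_*^{3/2}H^{1/2}\,h
\quad\text{for}\quad h\ge0.7h_*~,\qquad h_*^2\equiv\frac{7H_*^2}{4\lambda_*}~.
\label{force}
\end{equation}
The second term allows for the thermal mass. We verify (\ref{force}) for the Standard Model in the next section. Let $\eta_*$ be the time at which $H=H_*$, and let $e^{-B}$ be the probability that the field runs away in a given region of comoving radius $2\eta_*$. Our main result is
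\begin{equation}
\boxed{\ B\le\frac{C(\xi)}{\lambda_*}\left(\frac{H_*}{H_I}\right)^{2-2\Delta}\left(\frac{H_*}{H_m}\right)^{2\Delta/3}\ }
\label{main}
\end{equation}
where
\begin{equation}
C(\xi)=\frac{7\pi^3\,\Delta\,16^{\Delta}}{4\,\alpha^2\,\Gamma(\nu)^2\,\Gamma(1+\Delta)^2}~,\qquad
\alpha=\frac{3(1-\Delta)}{3-2\Delta}~.
\label{C}
\end{equation}
Unlike (\ref{HM}), this exponent falls as a power of the inflationary rate.

We make two approximations. We work at leading semiclassical order, $B\gg1$, in which the amplified vacuum fluctuations form a Gaussian random field that evolves classically in the effective potential. We also work at leading order in $(H_*/H_m)^{1/3}$, the ratio of the comoving horizons at $H_m$ and $H_*$. We do not assume that the Higgs field is light, slowly rolling or globally homogeneous.

\paragraph{The spectrum.} In the Bunch--Davies vacuum, the superhorizon power spectrum during the first stage is
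\begin{equation}
{\cal P}_h(k)=\frac{H_I^2\,\Gamma(\nu)^2}{\pi^3}\left(\frac{k}{2aH_I}\right)^{2\Delta}~.
\label{BD}
\end{equation}
A superhorizon mode obeys $\ddot h+3H\dot h+6\xi(2-\epsilon)H^2h=0$. Its rate of decrease $\delta=-d\ln h/d\ln a$ therefore satisfies
\begin{equation}
\frac{d\delta}{d\ln a}=(\delta-\Delta)(\delta+\Delta-3+\epsilon)-\frac{\epsilon}{2}\,\Delta(1-\Delta)~.
\end{equation}
Initially $\delta=\Delta$. Since $\epsilon\ge0$, it follows that $\delta\le\Delta$ at all later times. Thus (\ref{BD}), evaluated at $a=a_m$, is a lower bound on the spectrum at the start of the third stage, whatever the transition.

In the third stage the mode is
\begin{equation}
h=h_m\left[\tilde\alpha\left(\frac{a}{a_m}\right)^{-\Delta/2}+(1-\tilde\alpha)\left(\frac{a}{a_m}\right)^{-(3-\Delta)/2}\right],
\qquad \tilde\alpha=\frac{3-\Delta-2\delta_m}{3-2\Delta}\ge\alpha~.
\end{equation}
The second term dies away. Put $\sigma=\eta/\eta_*$, so that $H=H_*\sigma^{-3}$. Since $a''/a=2/\eta^2$, the surviving solution of the linear equation, with gradients included, is
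\begin{equation}
h_L(\eta,{\bf k})=f_{\bf k}\,\sigma^{-\Delta}\,W_\nu(k\eta)~,\qquad
W_\mu(z)\equiv\Gamma(1+\mu)\left(\frac2z\right)^{\mu}J_\mu(z)~.
\label{lin}
\end{equation}
Using $\eta_*=2/(a_*H_*)$ and $a_*/a_m=(H_m/H_*)^{2/3}$, we find that the Gaussian field $f({\bf x})$ has the spectrum ${\cal P}_f=P\,(k\eta_*)^{2\Delta}$, with
\begin{equation}
P\ge\frac{\alpha^2\,\Gamma(\nu)^2}{\pi^3\,16^{\Delta}}\,G\,H_*^2~,\qquad
G\equiv\left(\frac{H_I}{H_*}\right)^{2-2\Delta}\left(\frac{H_m}{H_*}\right)^{2\Delta/3}~.
\label{P}
\end{equation}
Equality holds for an abrupt transition. A profile $f$ has statistical weight $e^{-I[f]}$, where
\begin{equation}
I[f]=\frac12\int\frac{d^3k}{(2\pi)^3}\,\frac{|f_{\bf k}|^2}{S(k)}~,\qquad S(k)=\frac{2\pi^2{\cal P}_f(k)}{k^3}~.
\end{equation}
At leading semiclassical order, $B$ is the infimum of $I[f]$ over the profiles that lead to a runaway. Any one such profile gives an upper bound on $B$.

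\paragraph{The fluctuation.} We choose a profile that is exactly constant in the ball $|{\bf x}|<r$, with $r=2\eta_*$. It is the equilibrium potential of a ball for a power-law kernel, familiar from potential theory \cite{Landkof}:
\begin{equation}
f_{\bf k}=c\,S(k)\,W_\Delta(kr)~.
\end{equation}
We need two Weber--Schafheitlin integrals \cite{Watson}, the first valid for $\rho<r$:
\begin{equation}
\int_0^\infty dk\,k^{\Delta-1}J_\Delta(kr)\,\frac{\sin k\rho}{k\rho}=\frac{2^{\Delta-1}\Gamma(\Delta)}{r^{\Delta}}~,
\qquad
\int_0^\infty\frac{dk}{k}\,J_\Delta(kr)^2=\frac1{2\Delta}~.
\end{equation}
With $\Sigma^2=P\,\Gamma(1+\Delta)^2/(2\Delta)$, the first gives $f=c\,\Sigma^2$ throughout the ball, and the second gives $I=c^2\Sigma^2/2$. Fixing $c$ so that $f=h_*$ in the ball, we obtain
\begin{equation}
I=\frac{\Delta\,h_*^2}{P\,\Gamma(1+\Delta)^2}~.
\label{cost}
\end{equation}
By (\ref{force}) and (\ref{P}), this is at most the right-hand side of (\ref{main}).

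This profile is consistent with our approximations. Modes with $k>a_mH_m$, for which (\ref{lin}) fails, carry only a fraction $\simeq(\Delta/2\pi)(H_*/H_m)^{1/3}$ of $I$. Moreover, following the profile back to horizon exit gives $\lambda_*h^2/H^2=O(1/G)$, so its early evolution is linear.

\paragraph{The runaway.} It remains to show that this profile runs away. By causality, the full nonlinear solution is homogeneous inside the cone $|{\bf x}|<r-\eta$, whose tip is at $\sigma=2$. It is therefore enough to show that the homogeneous solution diverges by $\sigma=2$.

Write $h=h_*\sigma^{-\Delta}\psi$, $D=\sigma\,d/d\sigma$ and $n=6-2\Delta=3+2\nu\in(4,6)$. The homogeneous form of (\ref{eom}) is
\begin{equation}
(D+\Delta)(D+3-\Delta)\,h=-\frac{4}{H^2}\frac{\partial V}{\partial h}~.
\label{hom}
\end{equation}
As long as $h\ge0.7h_*$, the condition (\ref{force}) then gives
\begin{equation}
D(D+2\nu)\psi\ \ge\ 7\sigma^n\psi^3-4\sigma^{9/2}\psi~,\qquad\psi(0)=1~.
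\label{psi}
\end{equation}
For $\sigma\le2$ we bound the thermal term by $4\sigma^{9/2}\le L\sigma^n+Q(\sigma)$, and define a constant $K$, as follows:
\begin{equation}
\begin{array}{llll}
n\le9/2: & L=4\sqrt2~, & Q=0~, & K=7~;\\[2pt]
n>9/2: & L=4~, & Q=4\max(\sigma^{9/2}-\sigma^n,\,0)~, & K=6~.
\end{array}
\end{equation}
Let $u$ solve $D(D+2\nu)u=-Qu$ with $u(0)=1$. In the first case $u=1$. In the second, $D(\sigma^{2\nu}Du)=-\sigma^{2\nu}Qu$ shows that $u$ decreases while it is positive. Integrating twice gives
\begin{equation}
1-u\le\frac1{2\nu}\int_0^1Q\,\frac{d\sigma}{\sigma}=\frac{4}{n-3}\left(\frac29-\frac1n\right)\le\frac2{27}~.
\end{equation}
In both cases, therefore, $u$ is non-increasing, $u\ge25/27$ and $7u^2\ge K$.

For $w=\psi/u$, Eq.~(\ref{psi}) implies
\begin{equation}
D\left(\sigma^{2\nu}u^2Dw\right)\ \ge\ \sigma^{2\nu+n}u^2\left(Kw^3-Lw\right)~.
\end{equation}
Since $w(0)=1$ and $K>L$, the function $w$ increases and the right-hand side stays positive. We integrate twice and use the monotonicity of $u$ to get
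\begin{equation}
w(\sigma)\ \ge\ 1+\int_0^\sigma\frac{dx}{x^{1+2\nu}}\int_0^x\frac{dy}{y}\,y^{2\nu+n}\left[Kw(y)^3-Lw(y)\right]~.
\label{volterra}
\end{equation}
Now take $w_0=[1-(\sigma/2)^n]^{-1}\ge1$. Direct differentiation gives
\begin{equation}
D(D+2\nu)w_0=\frac{\sigma^n}{2^n}\left(2n^2w_0^3-3nw_0^2\right)\ \le\ \sigma^n\left(Kw_0^3-Lw_0\right)~.
\label{sub}
\end{equation}
To check the inequality, replace $3nw_0^2$ by $3nw_0$ and divide by $w_0$. Both sides are then linear in $w_0^2$, so it suffices to compare their slopes and their values at $w_0=1$. For $4\le n\le6$ we have
\begin{equation}
\frac{2n^2}{2^n}\le2<K~,\qquad\frac{n(2n-3)}{2^n}\le\frac54<K-L~,
\end{equation}
as required.

Thus $w_0$ satisfies (\ref{volterra}) with the inequality reversed. The kernel is positive and $Kw^3-Lw$ is increasing for $w\ge1$, so $w\ge w_0$. Since $w_0$ diverges at $\sigma=2$, the field diverges no later than that.

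Finally, we check the condition $h\ge0.7h_*$. For $\sigma\le1$ we have $\sigma^\Delta/w_0\le1$. For $1\le\sigma\le2$ we have $\sigma^\Delta/w_0\le\sigma[1-(\sigma/2)^6]\le\frac{12}{7}\,7^{-1/6}<1.24$. Hence $h\ge\frac{25}{27}h_*/1.24>0.74h_*$, and by continuity the field never leaves the range of (\ref{force}). This completes the derivation of (\ref{main}). Physically, the divergence is cut off only at nearly Planckian field values.

\paragraph{A lower bound.} The scaling in (\ref{main}) is not an artefact of our choice of profile. To see this, take $V=-\lambda h^4/4$ with no plasma, and ask for a runaway by $\sigma=2$. For any profile, the Cauchy--Schwarz inequality applied to (\ref{lin}) gives
\begin{equation}
|h_L(\eta,{\bf x})|\le A\,\sigma^{-2\Delta}~,\qquad A^2=2\,I[f]\,PZ~,\qquad Z=\int_0^\infty dz\,z^{2\Delta-1}W_\nu(z)^2~.
\end{equation}
The integral $Z$ is finite for $0<\Delta<1$.

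The retarded Green function of the left-hand side of (\ref{eom}) is non-negative. Indeed, it is a Born series built from the non-negative kernel of the three-dimensional wave equation and the positive function $2(1-6\xi)/\eta^2$. As in the classical comparison method \cite{Keller}, the Picard iterates for $h$ are then bounded in modulus by any homogeneous $\bar h\ge0$ that obeys
\begin{equation}
\bar h\ \ge\ A\sigma^{-2\Delta}+\left[(D+\Delta)(D+3-\Delta)\right]^{-1}\frac{4\lambda\sigma^6}{H_*^2}\,\bar h^3~,
\end{equation}
where the inverse is the retarded one. Define
\begin{equation}
d_j=(4\nu j-\Delta)(4\nu j+3-3\Delta)~,\qquad s=\frac{4\lambda A^2}{d_1H_*^2}\,\sigma^{4\nu}~,
\end{equation}
and take $\bar h=A\sigma^{-2\Delta}/(1-s)$. Comparing coefficients of $s^j$, the inequality holds if $d_j\ge d_1\,j(j+1)/2$ for all $j\ge1$. This is true because
\begin{equation}
\frac{d_j}{j(j+1)}=\left(4\nu-\frac{\Delta}{j}\right)\left(4\nu-\frac{3-\Delta}{j+1}\right)
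\end{equation}
increases with $j$. No profile can therefore run away while $s<1$, which bounds $I$ from below.

For the upper bound, without a plasma we may set $L=Q=0$. Then (\ref{sub}) holds with the coefficient $7$ in $h_*^2$ replaced by $K=2n^2/2^n$. Altogether,
\begin{equation}
\frac{(6-5\Delta)(9-7\Delta)}{8\cdot16^{\nu}\,Z}\ \le\ \frac{\lambda P}{H_*^2}\,B\ \le\ \frac{n^2\Delta}{2^{n+1}\,\Gamma(1+\Delta)^2}~.
\label{two}
\end{equation}
At $\xi=5/48\approx0.104$ we have $\nu=1$ and $Z=16/(3\pi)$, and the two sides are $0.089$ and $0.249$. The exponent is thus determined within a factor of three.

By contrast, evolving each inflationary Hubble patch as a homogeneous universe replaces $\Sigma^2$ by the variance of all modes with $k<a_mH_m$. The resulting exponent is too small by a factor proportional to $(H_m/H_*)^{2\Delta/3}$, and for a long third stage it violates (\ref{two}). Gradients must be included before a value of $\xi$ can be excluded.

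\section{The fate of the Higgs vacuum during reheating}

We now fix $H_*$ and $\lambda_*$. Let the inflaton decay perturbatively with width $\Gamma_\phi$, and define the reheating temperature by $\pi^2g_{\rm SM}T_{\rm RH}^4/30=3\Gamma_\phi^2M_P^2$. Here $g_{\rm SM}=106.75$ and $M_P$ is the reduced Planck mass. Starting from a cold universe, the equation $\dot\rho_r+4H\rho_r=3\Gamma_\phi H^2M_P^2$ gives $\rho_r\le\frac65\Gamma_\phi HM_P^2$.

We let this radiation thermalise instantly, which favours survival. The one-loop thermal force is at most $m_T^2h$, because the thermal average of a squared field decreases with its mass. At the relevant scales $m_T^2\simeq(3g^2+g'^2+4y_t^2)T^2/16\le0.16\,T^2$. Therefore $m_T^2\le H_T^{3/2}H^{1/2}$, with
\begin{equation}
H_T=\left(3.0\times10^{-3}M_PT_{\rm RH}^2\right)^{1/3}=1.9\times10^{11}~{\rm GeV}\left(\frac{T_{\rm RH}}{10^9~{\rm GeV}}\right)^{2/3}.
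\label{HT}
\end{equation}
The thermal part of (\ref{force}) holds whenever $H_*\ge H_T$.

Near the barrier, the zero-temperature potential is well described by \cite{Higgstory,Joti}
\begin{equation}
-\frac{\partial V}{\partial h}=2b\,h^3\ln\frac{h}{h_{\rm cr}}~,\qquad b\approx\frac{0.15}{(4\pi)^2}~.
\end{equation}
At much larger fields the coefficient of $h^3$ levels off near $10^{-2}$. For $H_*\ge h_{\rm cr}/4$ we may take $\lambda_*=0.0025$, since then $0.7h_*\ge4.6h_{\rm cr}$, where the coefficient is $0.0029$. For $H_*\ge h_{\rm cr}$ we may take $\lambda_*=0.004$, since then $0.7h_*\ge14h_{\rm cr}$, where it is $0.005$. Refs.~\cite{Higgstory,Joti} quote $h_{\rm cr}=5\times10^{10}$ GeV. To allow for a lighter top quark we assume only $h_{\rm cr}\le2\times10^{11}$ GeV.

Our Hubble volume contains ${\cal N}=(a_0H_0r)^{-3}$ regions of radius $r=4/(a_*H_*)$. With $a_*/a_0\simeq(\Gamma_\phi/H_*)^{2/3}(3.91/g_{\rm SM})^{1/3}\,T_0/T_{\rm RH}$, we find
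\begin{equation}
\ln{\cal N}\approx155+\ln\frac{T_{\rm RH}}{10^8~{\rm GeV}}+\ln\frac{H_*}{5\times10^{10}~{\rm GeV}}~.
\end{equation}
For $H_*\ge5\times10^{10}$ GeV this exceeds $130$ down to $T_{\rm RH}=10$ MeV. As in the derivation of (\ref{old}), we require the expected number of runaway regions to be below one, that is, $B>\ln{\cal N}$.

Table~\ref{tab} evaluates (\ref{main}) in three cases:
\begin{itemize}
\item[(a)] $H_I=10^{13}$ GeV and $T_{\rm RH}\le10^9$ GeV, with $H_*=2\times10^{11}$ GeV and $\lambda_*=0.004$;
\item[(b)] $H_I=10^{13}$ GeV and $T_{\rm RH}\le10^8$ GeV, with $H_*=5\times10^{10}$ GeV and $\lambda_*=0.0025$;
\item[(c)] the same as (b), but with $H_I=4\times10^{13}$ GeV.
\end{itemize}
Such temperatures are natural for Planck-suppressed decays. For instance, $\Gamma_\phi=10^{-3}m_\phi^3/M_P^2$ with $m_\phi=10^{13}$ GeV gives $T_{\rm RH}\approx3\times10^8$ GeV.

\begin{table}[t]
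\centering
\begin{tabular}{l|ccccc}
$\xi$ & 0.06 & 0.08 & 0.10 & 0.12 & 0.14\\ \hline
$\Delta$ & 0.263 & 0.364 & 0.475 & 0.600 & 0.745\\
$C(\xi)$ & 55 & 110 & 214 & 424 & 993\\ \hline
bound on $B$, case (a) & 22 & {\bf 74} & 255 & 970 & 4800\\
bound on $B$, case (b) & 4 & 14 & {\bf 61} & 294 & 1900\\
bound on $B$, case (c) & 0.4 & 2 & 9 & {\bf 56} & 475\\ \hline
bound on $H_I/h_{\rm cr}$ & 6 & 12 & 29 & 99 & 720
\end{tabular}
\caption{Values of (\ref{main}) and, in the last row, of (\ref{Hbound}) with $\ln{\cal N}=130$, for $H_m=H_I$. Exponents of order ten or less only indicate that decay is hardly suppressed. In those cases $H_*$ can be raised until the exponent is large but still below $\ln{\cal N}$.}
\label{tab}
\end{table}

The bound (\ref{main}) increases with $\xi$, and the bold entries are about half of $\ln{\cal N}$ or less. We therefore obtain
\begin{equation}
\xi\gtrsim0.08\ \ {\rm(a)}~,\qquad\xi\gtrsim0.10\ \ {\rm(b)}~,\qquad\xi\gtrsim0.12\ \ {\rm(c)}~,
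\label{new}
\end{equation}
in place of $\xi\gtrsim0.04$. At the electroweak scale these read $\xi_{\rm EW}\gtrsim0.09$, $0.11$ and $0.13$, in place of $0.06$.

The result can also be stated as a limit on the scale of inflation. If reheating is slow enough that $H_T\le h_{\rm cr}/4$, we may set $H_*=h_{\rm cr}/4$. For $H_m=H_I$, survival then requires
\begin{equation}
\frac{H_I}{h_{\rm cr}}<\frac14\left[\frac{400\,C(\xi)}{\ln{\cal N}}\right]^{3/(4\nu)}~.
\label{Hbound}
\end{equation}
This limit is finite for every $0<\xi<1/6$, whereas the Hawking--Moss rate gives essentially no limit once (\ref{old}) holds.

We have left a factor of two in the exponent to cover effects that we only estimate. A gradual transition with $H_m=H_I/3$ raises the bold entries by at most a factor of $1.6$. The modes neglected in (\ref{cost}) carry about $2\%$ of the exponent. We have not computed the prefactor, or the loop effects that the effective potential omits. We expect the largest of these to come from the angular fluctuations of the Higgs doublet, which become massive gauge bosons with number density of order $H_*P$. Their force relative to $\lambda_*h_*^3$ is of order $g/(\sqrt{\lambda_*}B)\sim0.1$--$0.2$. The table shows that a further factor of two in $B$ would shift (\ref{new}) by only about $0.01$.

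Like (\ref{old}), these constraints assume that a runaway region in our past light cone is fatal. This was found in \cite{Higgstory,East,Strumia}, while Refs.~\cite{DeLuca,Milligan} argue that such regions are hidden inside black holes. Eq.~(\ref{main}) concerns the probability of forming these regions and does not depend on that question.

We conclude that a curvature coupling large enough to protect the Higgs vacuum during inflation need not protect it afterwards. If primordial gravitational waves are found near the present limit and the potential turns over near $10^{11}$ GeV, then at least one of three things is needed: a coupling that satisfies (\ref{new}), reheating more efficient than we have assumed, or new physics that modifies the Higgs potential. The first two options are real. At $\xi=1/6$ the expansion drops out of (\ref{eom}) for a quartic potential, and for $T_{\rm RH}\gtrsim10^{10}$ GeV at $H_I=10^{13}$ GeV the bound (\ref{main}) adds little to (\ref{old}). Outside these options, the case for new physics made in \cite{KS} extends to curvature couplings two to three times larger than the accepted lower limit.

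\begin{thebibliography}{99}

\bibitem{Buttazzo} D.~Buttazzo et al., JHEP {\bf 12} (2013) 089 [arXiv:1307.3536].

\bibitem{Hiller} G.~Hiller, T.~H\"ohne, D.~F.~Litim and T.~Steudtner, arXiv:2401.08811.

\bibitem{KS} A.~Kobakhidze and A.~Spencer-Smith, ``The Higgs vacuum is unstable,'' arXiv:1404.4709.

\bibitem{BKP} BICEP2/Keck and Planck Collaborations, Phys.\ Rev.\ Lett.\ {\bf 114} (2015) 101301 [arXiv:1502.00612].

\bibitem{BK} BICEP/Keck Collaboration, Phys.\ Rev.\ Lett.\ {\bf 127} (2021) 151301 [arXiv:2110.00483].

\bibitem{Herranen} M.~Herranen, T.~Markkanen, S.~Nurmi and A.~Rajantie, Phys.\ Rev.\ Lett.\ {\bf 113} (2014) 211102 [arXiv:1407.3141].

\bibitem{Higgstory} J.~R.~Espinosa, G.~F.~Giudice, E.~Morgante, A.~Riotto, L.~Senatore, A.~Strumia and N.~Tetradis, JHEP {\bf 09} (2015) 174 [arXiv:1505.04825].

\bibitem{Joti} A.~Joti et al., JHEP {\bf 07} (2017) 058 [arXiv:1706.00792].

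\bibitem{Mantziris} A.~Mantziris, T.~Markkanen and A.~Rajantie, JCAP {\bf 03} (2021) 077 [arXiv:2011.03763].

\bibitem{after} M.~Herranen, T.~Markkanen, S.~Nurmi and A.~Rajantie, arXiv:1506.04065; Y.~Ema, K.~Mukaida and K.~Nakayama, arXiv:1602.00483; D.~G.~Figueroa, A.~Rajantie and F.~Torrenti, arXiv:1709.00398.

\bibitem{Kohri} K.~Kohri and H.~Matsui, arXiv:1602.02100.

\bibitem{Peaks} G.~Franciolini, A.~Kehagias and A.~Riotto, arXiv:2601.03231.

\bibitem{HM} S.~W.~Hawking and I.~G.~Moss, Phys.\ Lett.\ B {\bf 110} (1982) 35.

\bibitem{Mantziris2} A.~Mantziris, T.~Markkanen and A.~Rajantie, arXiv:2207.00696.

\bibitem{Fumagalli} J.~Fumagalli, S.~Renaux-Petel and J.~W.~Ronayne, arXiv:1910.13430.

\bibitem{Landkof} N.~S.~Landkof, {\it Foundations of Modern Potential Theory} (Springer, 1972).

\bibitem{Watson} G.~N.~Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed.\ (Cambridge University Press, 1944), \S\S13.4--13.42.

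\bibitem{Keller} J.~B.~Keller, Commun.\ Pure Appl.\ Math.\ {\bf 10} (1957) 523; F.~John, Manuscripta Math.\ {\bf 28} (1979) 235.

\bibitem{East} W.~E.~East, J.~Kearney, B.~Shakya, H.~Yoo and K.~M.~Zurek, arXiv:1607.00381.

\bibitem{Strumia} A.~Strumia and N.~Tetradis, JHEP {\bf 09} (2022) 203 [arXiv:2207.00299].

\bibitem{DeLuca} V.~De~Luca, A.~Kehagias and A.~Riotto, JCAP {\bf 09} (2022) 055 [arXiv:2205.10240].

\bibitem{Milligan} E.~Milligan, L.~E.~Padilla and D.~J.~Mulryne, arXiv:2608.23367.

\end{thebibliography}

\end{document}
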